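\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Stab}{\mathit{Stab}}
\newcommand{\res}{\upharpoonright}
\newcommand{\cat}{^\smallfrown}
\newcommand{\sg}{\sigma}
\newcommand{\mk}{\mathit{mark}}
\newcommand{\two}{\mathit{two}}
\newcommand{\few}{\mathit{few}}
\newcommand{\search}{\mathit{search}}
\newcommand{\good}{\mathit{good}}
\newcommand{\bad}{\mathit{bad}}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\bit}{\mathit{bit}}
\newcommand{\out}{\mathit{out}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UU}{\mathcal{U}}

\title{Stable Models, Kernels and Paradoxes\\ without Odd Cycles}
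\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite propositional logic program without odd cycles has a stable model.
This fails once function symbols are allowed. The standard counterexample is a
form of Yablo's paradox, in which a ray of the dependency graph is dominated by
infinitely many vertices. Beringer and Schindler, for semantic paradoxes, and
Walicki, for kernels of digraphs, conjectured that this is the only obstruction
apart from cycles.

We refute both conjectures and determine how many dominating vertices a ray can
be allowed. If no ray is dominated, then a countable digraph without odd cycles
has a kernel, and the corresponding programs have stable models. The proof uses
iterated Prikry-type forcing, and the statement fails for digraphs of size
$\aleph_1$. If each ray may be dominated by just one vertex, then every $\Pi^0_1$
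class, including the empty one, is represented by the stable models of a finite
normal predicate program with an acyclic support graph. We use these results to
classify the associated index sets.
\end{abstract}

\section{Introduction}\label{intro}

Which logic programs have stable models? For finite normal predicate programs,
Marek, Nerode, and Remmel \cite{MNR} showed that this question is as hard as
asking which recursive trees have infinite paths. Cenzer, Marek, and Remmel
\cite{CMR} refined the correspondence and used it to classify many index sets.
They organized programs by the supports of their atoms, and they pointed to the
failure of compactness as the place where programs and trees differ.

The programs built in \cite{CMR} reject unwanted models with clauses of the form
$a\leftarrow\neg a,\ldots$, that is, with odd cycles. A finite propositional
program has no other way to be inconsistent. In this paper we ask what else can
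make a program inconsistent when its grounding is infinite. The same question has
been studied in graph theory and in the theory of semantic paradoxes, and in both
subjects there is a conjectured answer.

We first recall the notions that we need. A normal program $P$ is a set of clauses
\[
c\leftarrow a_1,\ldots,a_n,\neg b_1,\ldots,\neg b_m .
\]
We write $H(P)$ for its Herbrand base and $\Stab(P)$ for its set of stable models
in the sense of Gelfond and Lifschitz \cite{GL}. A \emph{proof scheme} for a ground
atom $p$ is a finite derivation of $p$ from ground instances of clauses of $P$ in
which the negated atoms are ignored. Its \emph{support} is the set of atoms that
occur negated in the clauses used.

\begin{proposition}[{\cite[Proposition 1.3]{CMR}}]\label{req}
A set $M\subseteq H(P)$ is a stable model of $P$ if and only if, for every
$p\in H(P)$,
\[
p\in M\iff\text{some inclusion-minimal support for $p$ is disjoint from $M$.}
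\]
\end{proposition}

\begin{definition}
The \emph{support graph} of $P$ is the digraph on $H(P)$ with an edge $p\to q$
whenever $q$ belongs to an inclusion-minimal support for $p$.
\end{definition}

The finite support ($FS$) property of \cite{CMR} says that every vertex of the
support graph has finite out-degree. The almost always finite support
($a.a.\,FS$) property says that all but finitely many do.

All paths and cycles in this paper are directed. We write $N(v)$ for the set of
out-neighbors of a vertex $v$. A \emph{kernel} of a digraph is a set $K$ of vertices
such that $v\in K$ if and only if $N(v)\cap K=\emptyset$. The kernels of $G$ are the
complements of the stable models of the program with one clause
$u\leftarrow\neg v$ for each edge $u\to v$; see \cite{DT} for this connection.

More generally, a \emph{Boolean system} on $G$ assigns a function
$f_v:2^{N(v)}\to 2$ to each vertex. A \emph{solution} is an assignment $x$ with
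$x_v=f_v(x\res N(v))$ for all $v$. The system is \emph{Borel} if each $f_v$ is
Borel. One can think of $v$ as a sentence about the truth values of the sentences
in $N(v)$, so that a system without a solution is a paradox. Rabern, Rabern, and
Macauley \cite{RRM} call $G$ \emph{dangerous} if it carries a paradox, and they
asked which digraphs are dangerous.

\begin{example}\label{yablo}
The following program appears in Fages \cite{Fages}:
\[
q(X)\leftarrow q(s(X)),\qquad q(X)\leftarrow\neg q(s(X)).
\]
Its support graph is the \emph{Yablo graph}, which has vertex set $\omega$ and an
edge $i\to j$ whenever $i<j$. This graph is acyclic and has no kernel, and the
program has no stable model. This is Yablo's paradox \cite{Yablo}, in which each
sentence says that all the later ones are false.
\end{example}

\begin{definition}
A \emph{ray} is an infinite path $v_0\to v_1\to\cdots$ of distinct vertices. A
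vertex $v$ has an \emph{infinite fan} to a set $X$ if, for every finite set $S$
with $v\notin S$, some path from $v$ to $X\setminus\{v\}$ avoids $S$. Equivalently,
there are infinitely many paths from $v$ to $X$ that are disjoint except at $v$.
We say that $v$ \emph{dominates} a ray if it has an infinite fan to the ray, and
that $v$ is \emph{dominating} if it dominates some ray. A set $\Delta$ of vertices
is \emph{scattered} if every nonempty $X\subseteq\Delta$ contains a vertex with no
infinite fan to $X$.
\end{definition}

In the Yablo graph every vertex dominates every ray. The two conjectures below
express the belief that, in the absence of cycles, every paradox contains this
pattern.

\medskip
\noindent\textbf{Conjecture A} (Beringer and Schindler \cite{BS}). \emph{A digraph
is dangerous if and only if it has a cycle or contains the Yablo graph as a
finitary minor.}

\medskip
\noindent\textbf{Conjecture B} (Walicki \cite{Wal}). \emph{A digraph has a kernel
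if it has no odd cycle and no ray with infinitely many vertices dominating it.}

\medskip
Richardson \cite{Rich} proved that a digraph without odd cycles has a kernel if all
its out-degrees are finite or if it has no rays. Walicki \cite{Wal} proved
Conjecture B for digraphs with finitely many ends, and for digraphs in which each
vertex is separated from the tails of all rays by a single finite set. Conjecture A
is known when only finitely many vertices have infinite out-degree \cite{RRM}.
In logic programming there is also Fages's theorem that order-consistent programs
have stable models \cite{Fages}, which restricts the parities of paths instead of
domination.

We have three main results. The first shows that the representation of
$\Pi^0_1$ classes by programs needs neither cycles nor the Yablo pattern. Here
$[T]$ denotes the set of infinite paths through a tree $T$.

\begin{theorem}\label{rep}
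From a recursive tree $T\subseteq\omega^{<\omega}$ one can effectively construct a
recursive digraph $G_T$ and a finite normal predicate program $P_T$ such that the
following hold.
\begin{enumerate}
\item $G_T$ is acyclic, and each of its rays is dominated by at most one vertex.
\item The support graph of $P_T$ consists of a copy of $G_T$ and isolated vertices.
\item There are effective one-to-one degree preserving correspondences between
$[T]$, the set of kernels of $G_T$, and $\Stab(P_T)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{false}
Conjectures A and B are false, even for recursive acyclic digraphs.
\end{corollary}

The second result shows that ``one'' cannot be lowered to ``zero'' in
Theorem \ref{rep}.

\begin{theorem}\label{exist}
Let $G$ be a countable digraph whose dominating vertices form a scattered set.
\begin{enumerate}
\item If $G$ has no odd cycle, then $G$ has a kernel, and every normal program with
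support graph $G$ has a stable model.
\item If $G$ is acyclic, then every Borel Boolean system on $G$ has a solution.
\end{enumerate}
\end{theorem}

The hypothesis holds if no ray is dominated. For countable digraphs the theorem
therefore contains Richardson's theorem and Walicki's separation theorem. It also
covers all programs with the $a.a.\,FS$ property and no odd cycle.

More generally, the hypothesis holds if no ray passes through infinitely many
dominating vertices. Indeed, if every vertex of a nonempty set $X$ has an infinite
fan to $X$, then any path ending in $X$ extends to a longer one ending in $X$. Thus
Conjecture B becomes true for countable digraphs when we forbid a ray to contain
infinitely many vertices that dominate \emph{some} ray.

The third result shows that Theorem \ref{exist} needs both countability and the
Borel assumption.

\begin{theorem}\label{unc}
\begin{enumerate}
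\item There is a recursive acyclic digraph with no dominated ray that is dangerous.
\item There is an acyclic digraph of size $\aleph_1$ with no dominated ray and no
kernel.
\end{enumerate}
\end{theorem}

The paper is organized as follows. Section \ref{background} contains the
translations between equations, kernels, and programs, together with the facts we
quote. Section \ref{proofs} contains the proofs of the three theorems. In Section
\ref{index} we apply them to index sets, and Section \ref{concl} describes what
remains open.

\section{Equations, kernels and programs}\label{background}

Suppose we are given one equation $x\Leftrightarrow\varphi_x$ for each variable $x$
in some set. Each $\varphi_x$ is a formula of finite depth, built from variables by
negation and by conjunctions and disjunctions of any size. Rewrite $\varphi_x$ using
only the connective $\mathrm{NOR}(\psi_i:i\in I)=\bigwedge_{i\in I}\neg\psi_i$, with
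a NOR outermost. A formula that is already a NOR of variables is left alone. We
identify $x$ with the outermost NOR of $\varphi_x$, and call the other occurrences
of NOR in $\varphi_x$ the \emph{gates of $x$}.

The \emph{digraph of the equations} has the variables and gates as its vertices,
with an edge from each NOR to each of its arguments. A path from outside can enter
the gates of $x$ only through $x$. Induction on subformulas gives the following.

\begin{lemma}\label{nor}
The map sending a solution of the equations to its set of true variables and gates
is a bijection onto the set of kernels of their digraph.
\end{lemma}

\begin{lemma}\label{prog}
From a recursive digraph $G$ one can effectively construct a finite normal
predicate program $P$ whose support graph consists of a copy of $G$ and isolated
vertices, and whose stable models are in effective one-to-one degree preserving
correspondence with the kernels of $G$.
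\end{lemma}

\begin{proof}
We represent vertices by numerals. By \cite[Proposition 3.1]{CMR}, there is a finite
Horn program with a recursive least model $M^-$ in which a predicate
$\mathit{edge}$ computes the edge relation of $G$. Take a new predicate $\out$ and
add the clause
\[
\out(X)\leftarrow\mathit{edge}(X,Y),\neg\out(Y).
\]
The inclusion-minimal supports for $\out(u)$ are the sets $\{\out(v)\}$ with
$v\in N(u)$. Every other atom has the empty support or no support. By Proposition
\ref{req}, the stable models are the sets
$M^-\cup\{\out(u):u\text{ is a vertex outside }K\}$, where $K$ is a kernel of $G$.
\end{proof}

If $G$ contains the Yablo graph as a finitary minor, then there are disjoint finite
sets $X_0,X_1,\ldots$ of vertices, and edges $e_{ij}$ from $X_i$ to $X_j$ for $i<j$,
such that $X_j$ contains a path from the head of each $e_{ij}$ to the tail of each
$e_{jk}$. This is all that we use about finitary minors.

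\begin{lemma}\label{minor}
If $G$ contains the Yablo graph as a finitary minor, then some ray of $G$ is
dominated by infinitely many vertices.
\end{lemma}

\begin{proof}
Join $e_{01},e_{12},\ldots$ by paths inside the sets $X_j$ to form a ray $R$. For
each $i$, some $v_i\in X_i$ is the tail of infinitely many $e_{ij}$. The head of
$e_{ij}$ reaches $R$ inside $X_j$, so $v_i$ dominates $R$.
\end{proof}

We will also use systems in which each vertex $v$ takes values in a finite nonempty
set $A_v$, so that $f_v:\prod_{w\in N(v)}A_w\to A_v$. Solutions and Borel systems are
defined as before.

A digraph is \emph{increasing} if its vertices are natural numbers and $u\to v$
implies $u<v$. In an increasing digraph, let $B_n(v)$ be the set of vertices
reachable from some $w\in N(v)$ with $w\geq n$, where $w$ counts as reachable from
itself. Then $B_n(v)$ is closed under out-neighbors, and
\begin{equation}\label{fan}
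v\text{ has an infinite fan to }X\iff B_n(v)\cap X\neq\emptyset\text{ for all }n.
\end{equation}

Finally, we use the basic theory of iterated forcing \cite{Kunen} and two facts from
descriptive set theory \cite[14.12 and 31.1]{Kechris}.

\begin{proposition}\label{dst}
\begin{enumerate}
\item[(a)] A function between Polish spaces whose graph is Borel is a Borel function.
\item[(b)] A well-founded analytic relation on a Polish space has countable rank.
\end{enumerate}
\end{proposition}

\section{Proofs of Theorems \ref{rep}, \ref{exist} and \ref{unc}}\label{proofs}

\subsection{The proof of Theorem \ref{rep}}

The heart of the construction is a new paradox. Each string
$\sg\in\omega^{<\omega}$ carries a set of natural numbers, called its \emph{marks}.
The intention is that $m$ is a mark of $\sg$ exactly when the second mark of
$\sg\cat m$ comes before the next mark of $\sg$ after $m$. The second marks then
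yield an infinite descending sequence of natural numbers. The comparison is carried
out one step at a time by sentences with finitely many references. Each $\sg$ needs
only one sentence with infinitely many references, which detects whether a second
mark exists.

For $\sg\in\omega^{<\omega}$ and $m,k\in\omega$, with $m<k$ in (E3), take the
following equations.
\begin{align*}
\two(\sg,k)&\Leftrightarrow
 \bigvee_{i<j<k}\bigl(\mk(\sg,i)\wedge\mk(\sg,j)\bigr),\tag{E1}\\
\few(\sg)&\Leftrightarrow\bigwedge_k\neg\two(\sg,k),\tag{E2}\\
\search(\sg,m,k)&\Leftrightarrow\neg\two(\sg\cat m,k)\wedge
 \bigl(\mk(\sg,k)\vee\search(\sg,m,k+1)\bigr),\tag{E3}\\
\mk(\sg,m)&\Leftrightarrow
 \good\vee\few(\sg\cat m)\vee\neg\search(\sg,m,m+1).\tag{E4}
\end{align*}
The variable $\good$ serves to switch the paradox off.

\begin{lemma}\label{paradox}
If $\good$ is false, then \emph{(E1)--(E4)} have no solution. If $\good$ is true,
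then they have exactly one solution, and it is recursive.
\end{lemma}

\begin{proof}
If $\good$ is true, then every $\mk(\sg,m)$ is true. Hence $\two(\sg,k)$ holds
exactly when $k\geq2$, every $\few(\sg)$ is false, and $\search(\sg,m,k)$ holds
exactly when $k<2$. These values satisfy the equations.

Now suppose that there is a solution in which $\good$ is false. Call $m$ a mark of
$\sg$ if $\mk(\sg,m)$ is true.

We first show that every $\sg$ has infinitely many marks. Otherwise, choose $m$
larger than all marks of $\sg$. By (E4), $\few(\sg\cat m)$ is false and
$\search(\sg,m,m+1)$ is true. Since no $k>m$ is a mark of $\sg$, induction using
(E3) shows that $\search(\sg,m,k)$ is true and $\two(\sg\cat m,k)$ is false for all
$k>m$. So $\sg\cat m$ has at most one mark, and $\few(\sg\cat m)$ is true. This is a
contradiction.

It follows that every $\few(\sg)$ is false. Let $r(\sg)$ be the second smallest mark
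of $\sg$. Fix $\sg$, let $m$ be its smallest mark, and let $k=r(\sg)$. By (E4),
$\search(\sg,m,m+1)$ is false.

Suppose that $\two(\sg\cat m,k)$ is false. Then $\two(\sg\cat m,j)$ is false for all
$j\leq k$. Since $k$ is a mark of $\sg$, (E3) makes $\search(\sg,m,k)$ true.
Downward induction then makes $\search(\sg,m,j)$ true for $m<j\leq k$, which is
impossible for $j=m+1$. Thus $\two(\sg\cat m,k)$ is true, that is,
\[
r(\sg\cat m)<r(\sg).
\]
Since $\sg$ was arbitrary, $r$ has no least value. This is a contradiction.
\end{proof}

Next we make $\good$ say that a freely chosen set codes a path through $T$. An
increasing sequence $i_0<i_1<\cdots$, finite or infinite, codes the sequence
$(i_0,\ i_1-i_0-1,\ i_2-i_1-1,\ldots)$. This gives a degree preserving bijection
between the infinite subsets of $\omega$ and $\omega^\omega$.

Introduce variables $\bit(i,j)$ and put $X=\{i:\bit(i,0)\text{ is true}\}$. Let
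$\theta_{n,k}$ be a finite formula in $\bit(0,0),\ldots,\bit(k-1,0)$ saying that $X$
has at least $n$ elements below $k$ and that the first $n$ of them code a string in
$T$. Such a formula can be found effectively from $T$, $n$, and $k$. Add the
equations
\begin{align*}
\bit(i,j)&\Leftrightarrow\neg\bit(i,j+1),\tag{E5}\\
\ok(n,k)&\Leftrightarrow\theta_{n,k},\tag{E6}\\
\bad(n)&\Leftrightarrow\bigwedge_k\neg\ok(n,k),\tag{E7}\\
\good&\Leftrightarrow\bigwedge_n\neg\bad(n).\tag{E8}
\end{align*}
Let $G_T$ be the digraph of (E1)--(E8). It is recursive uniformly in $T$. Let $P_T$
be the program given by Lemma \ref{prog}, so that part (2) of the theorem holds.

Each set $X\subseteq\omega$ determines exactly one solution of (E5)--(E8). In that
solution $\good$ is true if and only if $X$ is infinite and codes a member of $[T]$.
By Lemma \ref{paradox}, the solutions of (E1)--(E8) correspond one-to-one to the
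members of $[T]$. In each of them $\good$ is true and all $\bad(n)$ and $\few(\sg)$
are false, so the values of all variables and gates are uniformly recursive in $X$.
Conversely, $X$ can be read off from these values. Part (3) now follows from Lemmas
\ref{nor} and \ref{prog}.

It remains to prove part (1). Let $Z$ be the set of variables defined by (E5)--(E8),
together with their gates. Let $L_\sg$ be the set of variables defined by
(E1)--(E4) with first argument $\sg$, together with their gates, and put
$V_\sg=\bigcup_{\tau\supseteq\sg}L_\tau$.

No edge leaves $Z$, and $Z$ is acyclic. An edge leaving $L_\sg$ goes to $\good$ or to
some $L_{\sg\cat m}$. So a cycle would have to lie inside one $L_\sg$. Within $L_\sg$,
nothing refers to $\few(\sg)$, and only $\few(\sg)$ refers to $\two(\sg,k)$. Label
$\mk(\sg,m)$ by $(m,m)$ and $\search(\sg,m,k)$ by $(m,k)$. Every reference between
these variables increases the label lexicographically. Hence $G_T$ is acyclic.

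A dominating vertex has infinite out-degree, so it is $\good$, some $\bad(n)$, or
some $\few(\sg)$. Let $R$ be a ray.

\medskip
\noindent\textbf{Case (a).} $R$ meets $Z$. Then a tail of $R$ has the form
$\bit(i,j),\bit(i,j+1),\ldots$. Every path to this tail from a vertex of infinite
out-degree passes through $\bit(i,0)$. So $R$ is not dominated.

\medskip
\noindent\textbf{Case (b).} $R$ does not meet $Z$. Then only vertices of the form
$\few(\sg)$ can dominate $R$. Suppose that $\few(\sg)$ does. Then $R$ meets $V_\sg$,
and so it has a tail in $V_\sg$.

Outside $V_{\sg\cat m}$, the only variables that refer to a member of
$V_{\sg\cat m}$ are $\mk(\sg,m)$ and the variables $\search(\sg,m,k)$. Each
$\search(\sg,m,k)$ is referred to only by $\search(\sg,m,k-1)$, or by $\mk(\sg,m)$
when $k=m+1$. Thus every path from $\few(\sg)$ into $V_{\sg\cat m}$ passes through
the single vertex $\mk(\sg,m)$.

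If $R$ met $V_{\sg\cat m}$, it would have a tail there, and $\few(\sg)$ would not
dominate it. Therefore $R$ has a tail in $L_\sg$. The sets $L_\sg$ are disjoint, so
this determines $\sg$.

\medskip
This proves Theorem \ref{rep}. For Corollary \ref{false}, take $T$ finite. Then $G_T$
is acyclic and has no kernel, which refutes Conjecture B. It is dangerous, as
witnessed by the equations of a kernel. By Lemma \ref{minor} it does not contain the
Yablo graph as a finitary minor, which refutes Conjecture A.

\subsection{The proof of Theorem \ref{exist}}

The main step is the following special case.

\begin{proposition}\label{core}
Every Borel system on an increasing digraph with no dominated ray has a solution.
\end{proposition}

The plan is to truncate the system so that it can be solved by well-founded
recursion. The truncation depends on an array of numerical parameters. We choose the
array generically, one row at a time, in such a way that before choosing row $k$ we
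can commit to the values of all the out-neighbors of vertex $k$. This produces
partial solutions of arbitrarily high countable rank.

The finite case is immediate, so we renumber the vertices and assume that the vertex
set is $\omega$. Suppose that the system has no solution. Let
\[
D_k=\bigcup_{u<k}\bigl(\{u\}\cup N(u)\bigr).
\]
A \emph{partial solution} is a pair $(k,b)$, where $b$ is an assignment on $D_k$ that
satisfies the equations of all $u<k$. Its successors are the partial solutions
$(k+1,b')$ with $b'\supseteq b$. The successor relation is Borel. It is well-founded,
since the union of an infinite branch would be a solution. By Proposition
\ref{dst}(b), the root $(0,\emptyset)$ has a countable rank $\rho$. Put
$\alpha=\rho+2$.

\medskip
\noindent\textbf{Step 1. The truncations.}
For $k,w\in\omega$, let $h_k(w)$ be the largest element of
\[
\{k\}\cup\{c: c\in N(u)\text{ for some }u\leq k,
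\text{ and $w$ is reachable from $c$}\}.
\]
This set is finite because the digraph is increasing. The number $h_k(w)$ is
nondecreasing in $k$, and it does not decrease when $w$ moves along an edge.

Each $h_k$ is eventually constant along each ray. Otherwise some $u\leq k$ would have
infinitely many out-neighbors that reach the ray, and $u$ would dominate the ray by
(\ref{fan}). This is the only use of the hypothesis on rays.

List the ordinals below $\alpha$ as $\xi_0=0,\xi_1,\ldots$, allowing repetitions. Put
$0[n]=0$, and for $0<\delta\leq\alpha$ put
\[
\delta[n]=\max\{\xi_i:i\leq n,\ \xi_i<\delta\}.
\]
An \emph{array} is a function $t:\{(k,l):k\leq l<\omega\}\to\omega$. We call $k$ the
row and $l$ the column of the entry $t(k,l)$. Note that each column is finite. Given
an array $t$, define
\[
\alpha_0(w)=\alpha,\qquad
\alpha_{k+1}(w)=\alpha_k(w)\bigl[t(k,h_k(w))\bigr].
\]
Thus $\alpha_k(w)$ depends only on the rows before row $k$. Call the vertex $w$
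\emph{active} if $\alpha_w(w)>0$.

Every ray contains only finitely many active vertices. To see this, let $l_k$ be the
eventual value of $h_k$ on the ray. The sequence given by $\beta_0=\alpha$ and
$\beta_{k+1}=\beta_k[t(k,l_k)]$ decreases strictly until it reaches $0$, say at step
$K$. All sufficiently late vertices $w$ of the ray satisfy $w\geq K$ and
$h_k(w)=l_k$ for every $k<K$. For these, $\alpha_w(w)\leq\alpha_K(w)=0$.

Fix a default value in each $A_w$. By well-founded recursion there is a unique
assignment $x(t)$ that gives every inactive vertex its default value and satisfies
the equation of every active vertex. The map $t\mapsto x(t)$ has a Borel graph, so it
is Borel by Proposition \ref{dst}(a).

For $k\leq l$, let $F_{k,l}$ be the finite set $\{(j,m):k\leq j\leq m<l\}$. We claim
that
\begin{equation}\label{blind}
\text{if $c\in N(k)$, then $x_c(t)$ does not depend on $t\res F_{k,c}$.}
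\end{equation}
Indeed, $x_c(t)$ depends only on which vertices $w$ reachable from $c$ are active.
For such a $w$ and any $j\geq k$ we have $h_j(w)\geq h_k(w)\geq c$. So no entry in
$F_{k,c}$ is consulted.

\medskip
\noindent\textbf{Step 2. Generic arrays.}
Let $a$ be a real that codes the digraph, the sets $A_c$, and Borel codes for all the
functions $x_c$. Fix a countable model $M=L_\eta[a]$ of a sufficiently large finite
fragment of ZFC. We add the rows of an array to $M$ one at a time.

Suppose that the first $k$ rows $s$ have been added, giving the model
$M[s]=L_\eta[a,s]$. For $l\geq k$, let $s^{\geq l}$ be the restriction of $s$ to the
columns $\geq l$. It omits only finitely many entries of $s$, so
$L_\eta[a,s^{\geq l}]=M[s]$. Let $\UU_{k,l}$ be the first nonprincipal ultrafilter on
$\omega$ of this model in the canonical well-ordering defined from $a$ and
$s^{\geq l}$. The sequence $(\UU_{k,l})_{l\geq k}$ belongs to $M[s]$. The point of the
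definition is that $\UU_{k,l}$ measures every subset of $\omega$ in $M[s]$, while
\begin{equation}\label{tail}
\UU_{k,l}\text{ does not depend on the entries in columns }<l.
\end{equation}

Row $k$ is added by the following Laver-type forcing $\QQ_k$. A condition is a tree
of finite sequences $(t(k,k),\ldots,t(k,l-1))$ with a \emph{stem}, which is comparable
with every node. For each node $(t(k,k),\ldots,t(k,l-1))$ extending the stem, the set
of permitted values of $t(k,l)$ must belong to $\UU_{k,l}$. Conditions are ordered by
inclusion. A condition is \emph{pure} if its stem is empty.

Let $\PP(s)\in M[s]$ be the iteration of $\QQ_k,\QQ_{k+1},\ldots$ whose conditions are
the sequences of names $(\dot T_j)_{j\geq k}$ in which all but finitely many
$\dot T_j$ are forced to be pure. The order is that of a full support iteration. A
condition is \emph{pure} if every $\dot T_j$ is forced to be pure. Two pure conditions
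have a common pure extension, obtained by intersecting the trees. As usual, $\PP(s)$
is equivalent to $\QQ_k$ followed by $\PP(s')$, where $s'$ is $s$ with the new row
appended.

This is an iteration of the kind introduced by Magidor. The next lemma is its Prikry
property, and the argument is the standard one; see \cite[Section 6]{Gitik}.

\begin{lemma}\label{prikry}
Every $\PP(s)$-name $\dot y$ for an element of a given finite set is decided by a pure
condition.
\end{lemma}

\begin{proof}
We first prove the corresponding statement for a single forcing $\QQ_j$. Call a finite
sequence \emph{decided} if some condition with that stem decides the name. Suppose
that the decided immediate successors of a sequence form a set in the relevant
ultrafilter. Then those giving one particular value form such a set, and the union of
their trees shows that the sequence itself is decided. So if the empty sequence were
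undecided, the sequences with no decided initial segment would form a condition. No
extension of it would decide the name, which is impossible.

Now consider the iteration. Say that stage $j\geq k$ is \emph{undecided} if, in the
model containing the first $j$ rows, no pure condition of the remaining iteration
decides $\dot y$. Suppose that stage $j$ is undecided. By the previous paragraph, some
pure $T\in\QQ_j$ either forces that stage $j+1$ is undecided or forces, for one
particular $i$, that a pure condition of the remaining iteration forces $\dot y=i$. In
the second case, $T$ followed by a name for that condition would decide $\dot y$ at
stage $j$. So the first case holds.

If stage $k$ were undecided, then names for these trees $T$ would form a pure condition
$p$ forcing every stage to be undecided. Take $q\leq p$ deciding $\dot y$. For some
$j$, all coordinates of $q$ from $j$ on are pure. Then $q\res j$ forces that stage $j$
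is not undecided, a contradiction.
\end{proof}

\begin{lemma}\label{freeze}
If $s$ has $k$ rows, then a single pure condition of $\PP(s)$ decides $x_c(t)$ for all
$c\in\{k\}\cup N(k)$, where $t\supseteq s$ is the generic array.
\end{lemma}

\begin{proof}
Work in $M[s]$, and fix $c\in N(k)$. Define $\PP^{c}(s)$ like $\PP(s)$, except that it
adds only the entries in columns $\geq c$. This makes sense by (\ref{tail}), and Lemma
\ref{prikry} holds for $\PP^{c}(s)$ with the same proof.

For $u:F_{k,c}\to\omega$, let $p_u\in\PP(s)$ be the condition whose stems are given by
$u$ and which imposes no other restriction. Since $F_{k,c}$ is finite, the $p_u$ form a
maximal antichain. Deleting the entries in $F_{k,c}$ changes none of the intermediate
models. By (\ref{tail}), it changes none of the ultrafilters used for the remaining
entries. It therefore identifies the forcing below any $p_u$ with $\PP^{c}(s)$.
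Consequently, the part of a $\PP(s)$-generic array in the rows $\geq k$ and the columns
$\geq c$ is $\PP^{c}(s)$-generic.

By (\ref{blind}), we may regard $x_c(t)$ as a $\PP^{c}(s)$-name. Choose a pure condition
of $\PP^{c}(s)$ that decides it. Allowing arbitrary values on $F_{k,c}$ turns this into
a pure condition $q_c$ of $\PP(s)$. It decides $x_c(t)$ and places no restriction on the
columns $<c$.

Now intersect the conditions $q_c$, $c\in N(k)$, coordinatewise. The choice of an entry
in column $m$ is restricted only by the finitely many $q_c$ with $c\leq m$. Hence the
intersection is a pure condition. By Lemma \ref{prikry}, it has a pure extension that
also decides $x_k(t)$.
\end{proof}

\noindent\textbf{Step 3. The rank of the root.}
For $\beta<\alpha$, a \emph{$\beta$-state} is a tuple $(k,s,p,b)$ such that
\begin{enumerate}
\item[(i)] $s$ consists of $k$ rows, added generically as in Step 2;
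\item[(ii)] $\alpha_k(w)>\beta$ for every vertex $w$; and
\item[(iii)] $b$ is an assignment on $D_k$, and $p$ is a pure condition of $\PP(s)$
forcing $x_c(t)=b_c$ for every $c\in D_k$.
\end{enumerate}

In this situation $(k,b)$ is a partial solution. Indeed, $M[s]$ is countable, so there
is an array $t\supseteq s$ that is generic below $p$. By absoluteness of Borel codes,
$x(t)\res D_k=b$. Every $u<k$ is active for $t$, because
$\alpha_u(u)\geq\alpha_k(u)>0$. So $b$ satisfies the equation of $u$.

We show by induction on $\beta$ that the partial solution of a $\beta$-state has rank
at least $\beta$. Let $(k,s,p,b)$ be a $\beta$-state, let $\gamma<\beta$, and choose $n$
with $\xi_n=\gamma+1$. By Lemma \ref{freeze}, some pure $q\leq p$ decides $x(t)$ at
every vertex of $D_{k+1}$. Let $b'\supseteq b$ be the assignment it gives. The
ultrafilters are nonprincipal, so we may assume that $q$ permits only entries $\geq n$
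in row $k$.

Choose a $\QQ_k$-generic row through the first tree of $q$, and append it to $s$ to get
$s'$. The remaining coordinates of $q$ give a pure condition $p'\in\PP(s')$ forcing the
same values $b'$. For every $w$ we have $\xi_n\leq\beta<\alpha_k(w)$, and hence
$\alpha_{k+1}(w)\geq\xi_n>\gamma$. Thus $(k+1,s',p',b')$ is a $\gamma$-state. By
induction, $(k,b)$ has a successor of rank at least $\gamma$. This holds for every
$\gamma<\beta$, so $(k,b)$ has rank at least $\beta$.

The tuple with $k=0$ and the trivial condition is a $(\rho+1)$-state. So the root has
rank at least $\rho+1$. This contradiction proves Proposition \ref{core}.

\medskip
We now reduce Theorem \ref{exist} to Proposition \ref{core}. The \emph{component} of a
vertex $v$ is the set of vertices that both reach $v$ and are reachable from $v$. Call a
Boolean system \emph{balanced} if we can order $\{0,1\}$ at each vertex, in one of the
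two possible ways, so that each $f_v$ is monotone in the variables from the component of
$v$ when the other variables are held fixed.

Every Boolean system on an acyclic digraph is balanced. Suppose next that $G$ has no odd
cycle and that each $f_v$ is antimonotone in the usual order. Then $G$ has no closed walk
of odd length. So each component can be colored with two colors, by the parity of walks
from a fixed vertex, in such a way that its edges join different colors. Reversing the
order at the vertices of one color shows that the system is balanced.

The equations of a kernel and the equations of Proposition \ref{req} are antimonotone
and Borel. It therefore suffices to solve every balanced Borel system on a digraph $G$
as in Theorem \ref{exist}. After adding isolated vertices if necessary, we may assume
that the vertex set of $G$ is $\omega$.

The next lemma is an infinite version of the familiar elimination of variables from
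monotone fixed point equations \cite{Bekic}.

\begin{lemma}\label{elim}
For every balanced Borel system on a digraph $G$ with vertex set $\omega$, there are an
increasing digraph $G^*$ on $\omega$ and a Borel system on $G^*$ such that the following
hold.
\begin{enumerate}
\item[(a)] If the new system has a solution, then so does the original one.
\item[(b)] If $v$ has an infinite fan to $X$ in $G^*$, then it has one in $G$.
\item[(c)] If $v$ is dominating in $G^*$, then it is dominating in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E(v)$ be the set of $w\neq v$ such that some path of $G$ from $v$ to $w$ has all its
inner vertices greater than $\max(v,w)$. Put
\[
I(v)=\{w\in E(v):w<v\},\qquad O(v)=\{w\in E(v):w>v\}.
\]
The out-neighbors of $v$ in $G^*$ are the members of $O(v)$. We keep the notation $N(v)$
for $G$. Clearly $N(v)\subseteq E(v)\cup\{v\}$. Concatenating paths shows that
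\begin{equation}\label{closed}
w\in O(v)\ \Longrightarrow\ I(w)\subseteq E(v)\cup\{v\}.
\end{equation}

A \emph{table} at $v$ is a function $\tau:2^{I(v)}\to2$ that is monotone in the variables
from the component of $v$. Let $A_v$ be the finite set of tables at $v$.

Suppose that tables $\tau_w$ are given for all $w\in O(v)$. For $y\in2^{I(v)}$ and
$\varepsilon\in2$, define an assignment $z$ on $E(v)\cup\{v\}$ by
\[
z\res I(v)=y,\qquad z_v=\varepsilon,\qquad
z_w=\tau_w(z\res I(w))\quad\text{for }w\in O(v).
\]
By (\ref{closed}), this is a valid recursion on $w$. Put
$\varphi(y,\varepsilon)=f_v(z\res N(v))$.

Let $C$ be the component of $v$. We claim that $\varphi$ is monotone in $\varepsilon$ and
in the coordinates of $y$ that lie in $C$. Hold the other coordinates of $y$ fixed. If
$w\in O(v)\setminus C$, then $w$ reaches no vertex of $C$, so $I(w)\cap C=\emptyset$. By
induction on $w$, the value $z_w$ is then constant. A second induction shows that $z_w$ is
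monotone for $w\in O(v)\cap C$. The claim follows because the original system is balanced.

Let $\bot$ be the smaller truth value in the order at $v$. The new equation at $v$ is
\[
\tau_v=\bigl(y\mapsto\varphi(y,\bot)\bigr).
\]
By the claim, its right side is a table. It is a Borel function of $(\tau_w)_{w\in O(v)}$,
since $z$ depends continuously on these tables. A monotone self-map of a two-element chain
fixes the image of $\bot$. So the new equation implies
\begin{equation}\label{fix}
\varphi(y,\tau_v(y))=\tau_v(y)\quad\text{for all }y.
\end{equation}

To prove (a), let $(\tau_v)$ solve the new system. Define $x_v=\tau_v(x\res I(v))$ by
recursion on $v$. For $y=x\res I(v)$ and $\varepsilon=x_v$, the assignment $z$ agrees with
$x$. Hence (\ref{fix}) gives $f_v(x\res N(v))=x_v$.

A path of $G^*$ from $v$ whose second vertex is at least $n$ expands to a walk of $G$ from
$v$ whose other vertices are all at least $n$. Together with (\ref{fan}), this proves (b).

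For (c), let $v$ dominate a ray $r_0<r_1<\cdots$ of $G^*$. Expand the ray to an infinite
walk of $G$. From the point corresponding to $r_i$ onward, this walk uses only vertices
$\geq r_i$. So it visits each vertex finitely often, and erasing its loops leaves a ray $R$
of $G$. Each $r_i$ reaches $R$ through vertices $\geq r_i$. For every $n$, the vertex $v$
reaches some $r_i$ through vertices $\geq n$. Hence $v$ dominates $R$.
\end{proof}

To finish the proof of Theorem \ref{exist}, we solve the new system on $G^*$. By Lemma
\ref{elim}(b) and (c), the dominating vertices of $G^*$ form a scattered set.

Consider pairs $(W,\tau)$, where $W$ is closed under out-neighbors in $G^*$ and $\tau$ is an
assignment on $W$ that solves the equations of $W$. By Zorn's Lemma there is a pair that is
maximal under extension. Suppose that $W\neq\omega$. Substituting the values $\tau$ gives a
Borel system on the increasing digraph $G'=G^*-W$. Let $X$ be the set of dominating vertices
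of $G'$.

If $X$ is empty, let $B$ be the whole vertex set of $G'$. Otherwise, some $v\in X$ has no
infinite fan to $X$. By (\ref{fan}), there is an $n$ such that the set $B=B_n(v)$, computed
in $G'$, is disjoint from $X$. It is nonempty because $v$ is dominating in $G'$.

In either case $B$ is nonempty, is closed under out-neighbors in $G'$, and induces a digraph
with no dominated ray. By Proposition \ref{core}, $\tau$ extends to a solution on $W\cup B$.
This contradicts maximality. So $W=\omega$, and Theorem \ref{exist} follows from Lemma
\ref{elim}(a).

\subsection{The proof of Theorem \ref{unc}}

Let $\Lambda$ be the digraph with vertex set $\omega^{<\omega}\times\omega$ and edges
\[
(\sg,i)\to(\sg\cat j,k)\qquad\text{for all }j\geq i\text{ and all }k.
\]
It is recursive and acyclic. Regard its vertices as variables, and write
$X_\sg=\{i:(\sg,i)\text{ is true}\}$. Choose distinct sets $R_\delta\subseteq\omega$ for
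$\delta<\omega_1$. For $\gamma<\omega_1$, let $\Theta_{\sg,i,\gamma}$ be the formula
\[
\bigvee_{n\geq i}\ \bigwedge_{j\geq n}\ \bigwedge_{\gamma\leq\delta<\omega_1}
X_{\sg\cat j}\neq R_\delta ,
\]
where each inequality abbreviates a countable disjunction of literals. Take the equations
\[
(\sg,i)\Leftrightarrow\bigvee_{\gamma\,:\,i\in R_\gamma}
\Bigl(\Theta_{\sg,i,\gamma}\wedge\bigwedge_{\delta<\gamma}\neg\Theta_{\sg,i,\delta}\Bigr).
\]
They form a Boolean system on $\Lambda$.

The truth value of $\Theta_{\sg,i,\gamma}$ does not depend on $i$. Under any assignment it is
true for some $\gamma$, since only countably many $R_\delta$ occur among the sets
$X_{\sg\cat j}$. Let $\gamma_\sg$ be the least such $\gamma$. In a solution we would have
$X_\sg=R_{\gamma_\sg}$ for every $\sg$. Then $\gamma_{\sg\cat j}<\gamma_\sg$ for all but
finitely many $j$, which yields an infinite descending sequence of ordinals. So there is no
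solution, and $\Lambda$ is dangerous.

The formulas have finite depth and size at most $\aleph_1$. By Lemma \ref{nor}, their digraph
$\Lambda'$ is an acyclic digraph of size $\aleph_1$ with no kernel.

It remains to see that neither $\Lambda$ nor $\Lambda'$ has a dominated ray. Say that
$(\sg,i)$ and its gates \emph{belong to} $\sg$. A ray passes through infinitely many
variables, and their first coordinates are initial segments of a single $f\in\omega^\omega$.
Let $v$ be any vertex, belonging to a string of length $n$. Put $\tau=f\res(n+1)$ and
$m=f(n+1)$. A tail of the ray consists of vertices belonging to extensions of $\tau\cat m$.
Every path from $v$ to such a vertex passes through one of $(\tau,0),\ldots,(\tau,m)$. So $v$
does not dominate the ray. This proves Theorem \ref{unc}.

By Theorem \ref{exist}, the digraph $\Lambda$ carries no Borel paradox. This contrast between
Borel and arbitrary functions of the tail of a sequence is reminiscent of Friedman's Borel
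diagonalization theorem \cite{Friedman}.

\section{Complexity of index sets for programs without odd cycles}\label{index}

Let $Q_0,Q_1,\ldots$ and $T_0,T_1,\ldots$ be the effective lists of finite normal predicate
programs and of primitive recursive trees used in \cite{CMR}. The sets
$\{e:[T_e]\neq\emptyset\}$ and $\{e:\Stab(Q_e)\neq\emptyset\}$ are $\Sigma^1_1$-complete
\cite[Theorems 2.6 and 4.3]{CMR}. A set is $D^1_1$ if it is the difference of two
$\Sigma^1_1$ sets.

Let $C_n$ be the set of $e$ such that the support graph of $Q_e$ has no odd cycle and each of
its rays is dominated by at most $n$ vertices.

\begin{theorem}\label{ind}
\begin{enumerate}
\item[(a)] For every $n\geq0$, the set $C_n$ is $\Pi^1_1$-complete.
\item[(b)] $\{e\in C_0:\Stab(Q_e)=\emptyset\}$ is empty.
\item[(c)] For every $n\geq1$, $\{e\in C_n:\Stab(Q_e)=\emptyset\}$ is $\Pi^1_1$-complete.
\item[(d)] For every $n\geq1$, $\{e\in C_n:\Stab(Q_e)\neq\emptyset\}$ is $D^1_1$-complete.
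\end{enumerate}
\end{theorem}

\begin{proof}
The support graph of $Q_e$ is arithmetical uniformly in $e$, and domination of a given ray is
arithmetical in the ray. So $C_n$ is $\Pi^1_1$, and all the upper bounds follow.

For a tree $T$, let $K_{T,n}$ be the digraph obtained by directing the edges of $T$ away from
the root and adding $n+1$ new vertices, each with an edge to every node of $T$. This digraph is
acyclic. If $[T]=\emptyset$, then it has no ray, and it has a kernel by well-founded recursion.
If $[T]\neq\emptyset$, then it has a ray dominated by $n+1$ vertices. Applying Lemma \ref{prog}
to $K_{T_e,n}$ proves (a).

Part (b) follows from Theorem \ref{exist}. Part (c) follows from Theorem \ref{rep}, using the
programs $P_{T_e}$.

For (d), apply Lemma \ref{prog} to the disjoint union of $G_{T_e}$ and $K_{T_i,n}$. The index of
the resulting program belongs to the set in (d) if and only if $[T_e]\neq\emptyset$ and
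$[T_i]=\emptyset$. The set of such pairs $(e,i)$ is $D^1_1$-complete.
\end{proof}

Kleene constructed a recursive tree that has infinite paths but no hyperarithmetic one
\cite{Kleene}. Theorem \ref{rep} therefore also gives the following.

\begin{corollary}
There is an $e\in C_1$ such that $Q_e$ has an acyclic support graph and has a stable model, but
has no hyperarithmetic stable model.
\end{corollary}

\section{Conclusions}\label{concl}

We have determined how much domination a program without odd cycles can be allowed before
consistency is lost. If no ray of the support graph is dominated, then a stable model exists,
however many atoms have infinite support. With one dominating atom per ray, acyclic programs
already represent all $\Pi^0_1$ classes. In particular, cycles and the Yablo graph do not account
for all paradoxes. The positive result depends on countability and definability, since it fails
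at $\aleph_1$ and for non-Borel sentences.

We have not characterized the dangerous digraphs, and the sufficient condition of Theorem
\ref{exist} is not claimed to be necessary. Theorems \ref{exist} and \ref{unc} show that the
characterization problem of \cite{RRM} splits into two problems with different answers, one for
Borel systems and one for arbitrary systems. We do not know whether either class of countable
dangerous digraphs can be described by countably many forbidden finitary minors. It would also be
interesting to determine the degrees of the stable models whose existence is guaranteed by
Theorem \ref{exist}.

\end{document}
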